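\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{repB}{Theorem B}
\newtheorem*{repC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\MA}{MA_{\omega}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Eone}[1]{\mathcal{E}^{1}(X,\omega,#1)}
\newcommand{\Enorm}[1]{\mathcal{E}^{1}_{norm}(X,\omega,#1)}
\newcommand{\Mone}[1]{\mathcal{M}^{1}(X,\omega,#1)}
\newcommand{\Capa}{\mathrm{Cap}}

\title{Energy defects and the strong topology of $\omega$-plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
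Let $(X,\omega)$ be a compact Kähler manifold and let $\A$ be a totally ordered family of model type envelopes of positive mass. By a theorem of Trusiani, the Monge-Ampère operator is a homeomorphism for the strong topologies from the normalized potentials of finite energy relative to some $\psi\in\overline{\A}$ onto the corresponding measures of finite energy. We give a short proof, which includes the bijectivity and the case of vanishing mass. The main point is that, along a weakly convergent sequence, the jump in the energy of the potentials and the jump in the energy of the measures agree up to the factor $\dim X$. This gives the continuity of the operator and of its inverse at the same time.
\end{abstract}
{\small \textbf{Keywords:} Complex Monge-Ampère equations, prescribed singularities, strong topology.}

\section{Introduction}
Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. By Yau's theorem \cite{Yau78}, every volume form with the right total mass equals $\MA(\varphi):=(\omega+dd^{c}\varphi)^{n}$ for a unique Kähler potential $\varphi$ that is \emph{normalized}, meaning $\sup_{X}\varphi=0$. This correspondence extends to potentials and measures of finite energy \cite{GZ07,BBGZ13}. The extension is not weakly continuous, but it becomes a homeomorphism once the weak topologies are refined so as to make the energies continuous \cite{BBEGZ19}. On potentials, this \emph{strong topology} comes from the $L^{1}$-distance of Darvas \cite{Dar15}.

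Darvas, Di Nezza and Lu \cite{DDNL18,DDNL21a} developed a version of the theory in which the singularities of the potentials are prescribed by a \emph{model type envelope} $\psi$ of mass $V_{\psi}>0$. We write $\mathcal{M}^{+}$ for the set of these envelopes. Each $\psi\in\mathcal{M}^{+}$ has a class of potentials $\Eone{\psi}$, with an energy $E_{\psi}$ and a distance $d$. It also has a class of measures $\Mone{\psi}$, with a dual energy $E^{*}_{\psi}$ which defines the strong topology. The definitions are recalled in \S\ref{sec:pre}.

\begin{theorem}[Trusiani, \cite{Tru23}]\label{thmA}
For every $\psi\in\mathcal{M}^{+}$, the map $\MA:\big(\Enorm{\psi},d\big)\to\big(\Mone{\psi},strong\big)$ is a homeomorphism.
\end{theorem}

The main theorem of \cite{Tru23} also lets the singularities move. Given a totally ordered set $\A\subset\mathcal{M}^{+}$ with weak closure $\overline{\A}$, put
$$
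X_{\A}:=\bigsqcup_{\psi\in\overline{\A}}\Eone{\psi},\qquad Y_{\A}:=\bigsqcup_{\psi\in\overline{\A}}\Mone{\psi}.
$$
If the least element $\psi_{\min}$ of $\overline{\A}$ has mass zero, the corresponding pieces are a single point $P_{\psi_{\min}}$ and the zero measure. The set $X_{\A}$ carries the distance $d_{\A}$ of \cite{Tru22}, and $Y_{\A}$ carries the coarsest refinement of the weak topology for which the dual energy is continuous.

\begin{theorem}[Trusiani, \cite{Tru23}]\label{thmB}
The map $\MA:(X_{\A,norm},d_{\A})\to(Y_{\A},strong)$ is a homeomorphism.
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{thmB}, of which Theorem \ref{thmA} is the case $\A=\{\psi\}$. We deduce it from the following comparison, which seems to be new.

\begin{theorem}\label{thmC}
Let $\psi_{k}\to\psi$ monotonically in $\overline{\A}\cap\mathcal{M}^{+}$ and let $u_{k}\in\Eone{\psi_{k}}$. Assume that $u_{k}\to w$ and $\MA(u_{k})\to\mu$ weakly, and that $E_{\psi_{k}}(u_{k})$ and $E^{*}_{\psi_{k}}(\MA(u_{k}))$ have finite limits $e$ and $e^{*}$. Then $w\in\Eone{\psi}$, $\mu\in\Mone{\psi}$, and the \emph{defects}
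$$
\delta:=E_{\psi}(w)-e,\qquad \delta^{*}:=e^{*}-E^{*}_{\psi}(\mu)
$$
satisfy
$$
\lim_{k\to\infty}d_{\A}(u_{k},w)=\delta,\qquad \tfrac{1}{n}\,\delta\leq\delta^{*}\leq n\,\delta .
$$
If the defects vanish, then $\mu=\MA(w)$.
\end{theorem}

The idea is to use the classical inequality $J(u,v)\leq nJ(v,u)$ for Aubin's functional in both directions. Let $v_{k}$ be the projection of a fixed Kähler potential to the singularity type of $\psi_{k}$. Then $J(v_{k},u_{k})$ can be computed from the potential $u_{k}$ and its energy, and its limit detects $\delta$. In contrast, $J(u_{k},v_{k})$ can be computed from the measure $\MA(u_{k})$ and its energy, and its limit detects $\delta^{*}$.

Only two further estimates are needed, a parallelogram inequality (Lemma \ref{lem:par}) and a perturbation inequality (Lemma \ref{lem:pert}). They also give the bijectivity, so we quote no existence or uniqueness theorem for Monge-Ampère equations.

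\subsection{Related works}
The only earlier proof of Theorem \ref{thmB} that we know is the one in \cite{Tru23}, which adapts \cite{BBGZ13,BBEGZ19}. From it we keep the projections $v_{k}$ and the idea of comparing $u_{k}$ with them through Aubin's functionals. Proposition \ref{prop:pot} and Corollary \ref{cor:strongweak} recover its description of the strong topology of $X_{\A}$ in positive mass. We do not need its Hölder estimates for mixed Monge-Ampère integrals, its criterion for the continuity of the action of a measure, the relative capacities, or its theorem that strong convergence implies convergence in capacity. No result proved in \cite{Tru23} is used.

Several steps have known models. The functional $J(\mu,v)$, and the use of uniform differentiability to identify the limit of a maximizing sequence, follow Boucksom and Jonsson \cite{BJ23}. Lemma \ref{lem:pert} is a quantitative form of the differentiability theorem of Berman and Boucksom \cite{BB10}, proved by the envelope argument of Lu and Nguyen \cite{LN15}. Lemma \ref{lem:par} contains versions of the quasi-triangle inequality of \cite{BBEGZ19} and of an estimate of \cite{Dar15}. The quasi-triangle inequality is usually obtained by iterating the Cauchy-Schwarz inequality, and here it comes from two midpoint identities. Corollary \ref{cor:cap} is close to the capacity comparisons of \cite{GZ05,Lu21}. The doubling inequality in our uniqueness proof is a dual form of an inequality of Ding \cite{Din88}.

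Stability \emph{in capacity} with moving singularities, under different assumptions on the measures, is studied in \cite{DDNL21b,DV22,PSWZ26}.

\subsection{Structure of the paper}
Section \ref{sec:pre} lists the results that we quote. Section \ref{sec:tools} contains the estimates and treats weak limits of potentials, and Section \ref{sec:measures} treats weak limits of measures. Bijectivity is proved in Section \ref{sec:bij}, and the three theorems in Section \ref{sec:strong}. Section \ref{sec:stab} applies Theorem \ref{thmC} to equations with $L^{p}$ densities.

\section{Preliminaries}\label{sec:pre}
We write $\omega_{u}:=\omega+dd^{c}u$ and $V_{u}:=\int_{X}\MA(u)$, so that $V_{0}=\int_{X}\omega^{n}$. All products are non-pluripolar \cite{BEGZ10}. In particular they are multilinear and do not charge pluripolar sets. The weak topology on $PSH(X,\omega)$ is the $L^{1}$-topology, $u\preccurlyeq v$ means $u\leq v+O(1)$, and $\mathcal{H}_{\omega}$ is the set of Kähler potentials. The Monge-Ampère capacity is
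$$
\Capa(B):=\sup\Big\{\int_{B}\MA(u)\,:\,u\in PSH(X,\omega),\ -1\leq u\leq0\Big\}.
$$
We use the following classical facts, for which see \cite{GZ05,BK07,GZ17}.
\begin{itemize}
\item Weak convergence of $\omega$-psh functions implies $L^{q}$-convergence for all $q<\infty$. The normalized $\omega$-psh functions form a weakly compact set, and we fix a bound $C_{0}$ for their $L^{1}$ and $L^{2}$ norms.
\item (Hartogs' Lemma) If $u_{k}\to u$ weakly and $f$ is continuous, then $\sup_{X}(u_{k}-f)\to\sup_{X}(u-f)$.
\item Every $\omega$-psh function $u$ is the decreasing limit of a sequence $\varphi_{j}\in\mathcal{H}_{\omega}$ with $\varphi_{j}>u$.
\item An $\omega$-psh function is finite and continuous outside an open set of arbitrarily small capacity. Pluripolar sets are contained in open sets of arbitrarily small capacity. A monotone weakly convergent sequence converges pointwise outside a pluripolar set.
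\item If $U\neq\emptyset$ is open, its extremal function $\sup\{u\in PSH(X,\omega):u\leq0\text{ on }U\}$ is $\omega$-psh, bounded, non-negative and zero on $U$. Its Monge-Ampère measure is supported in $\overline{U}$.
\end{itemize}
With a star for the upper semicontinuous regularization, the envelopes we need are
\begin{gather*}
P_{\omega}(f):=\big(\sup\{u\in PSH(X,\omega):u\leq f\}\big)^{*},\qquad P_{\omega}(u,v):=P_{\omega}(\min(u,v)),\\
P_{\omega}[\psi](f):=\big(\sup\{u\in PSH(X,\omega):u\leq f,\ u\preccurlyeq\psi\}\big)^{*}.
\end{gather*}
The set of model type envelopes is $\mathcal{M}:=\{\psi\in PSH(X,\omega):\psi=P_{\omega}[\psi](0)\}$, and $\mathcal{M}^{+}:=\{\psi\in\mathcal{M}:V_{\psi}>0\}$.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(i)] The total mass of a mixed product of $\omega$-psh functions is non-decreasing for $\preccurlyeq$ in each factor. In particular it is at most $V_{0}$ \emph{(\cite{WN19}; Theorem 1.1 in \cite{DDNL18})}.
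\item[(ii)] If $\psi_{1}\preccurlyeq\psi_{2}$ belong to $\mathcal{M}^{+}$ and have equal masses, then $\psi_{1}=\psi_{2}$ \emph{(Theorem 1.3 in \cite{DDNL18})}.
\item[(iii)] If $\psi\preccurlyeq u$ are $\omega$-psh, then $\MA(P_{\omega}[\psi](u))\leq\mathbf{1}_{\{P_{\omega}[\psi](u)=u\}}\MA(u)$. In particular $\MA(\psi)\leq\omega^{n}$ for $\psi\in\mathcal{M}$ \emph{(Theorem 3.8 in \cite{DDNL18})}.
\item[(iv)] If $f$ is quasi-psh and $P_{\omega}(f)\not\equiv-\infty$, then $\MA(P_{\omega}(f))$ is carried by $\{P_{\omega}(f)=f\}$ \emph{(Theorem 2.7 in \cite{DDNL23})}.
\item[(v)] If $\theta$ is a Kähler form and $p\leq f$ are $\theta$-psh, then $(\theta+dd^{c}p)^{n}\leq(\theta+dd^{c}f)^{n}$ on $\{p=f\}$ \emph{(Lemma 4.5 in \cite{DDNL21b})}.
\end{itemize}
\end{thm}

Let $\psi\in\mathcal{M}$. By definition, $u\preccurlyeq\psi$ implies $u\leq\psi+\sup_{X}u$. Hence $\sup_{X}\psi=0$, and $\preccurlyeq$ agrees with $\leq$ on $\mathcal{M}$. We call $v=P_{\omega}[\psi](\varphi)$, for $\varphi\in\mathcal{H}_{\omega}$, a \emph{test potential}. It satisfies
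\begin{equation}\label{eq:test}
\psi+\inf_{X}\varphi\leq v\leq\min\big(\varphi,\,\psi+\sup_{X}\varphi\big).
\end{equation}
Every $\omega$-psh function $u\preccurlyeq\psi$ is a decreasing limit of test potentials. Indeed, $u\leq P_{\omega}[\psi](\varphi_{j})\leq\varphi_{j}$ when $\varphi_{j}\searrow u$.

\subsection{The metric space $\big(\Eone{\psi},d\big)$}
Let $\psi\in\mathcal{M}^{+}$ and let $u\preccurlyeq\psi$ be $\omega$-psh. If $u-\psi$ is bounded, one sets
$$
E_{\psi}(u):=\frac{1}{n+1}\sum_{j=0}^{n}\int_{X}(u-\psi)\,\omega_{u}^{j}\wedge\omega_{\psi}^{n-j},
$$
and in general $E_{\psi}(u):=\lim_{j\to\infty}E_{\psi}(\max(u,\psi-j))$. The class $\Eone{\psi}$ consists of those $u$ with $E_{\psi}(u)>-\infty$, and all its elements have mass $V_{\psi}$. The subscript $norm$ indicates normalized potentials.

\begin{prop}[\S4.2 in \cite{DDNL18}; \S2.2 and Theorem A in \cite{Tru22}]\label{prop:E}
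\leavevmode
\begin{itemize}
\item[(i)] $E_{\psi}$ is non-decreasing, concave and continuous along decreasing sequences, and $E_{\psi}(u+c)=E_{\psi}(u)+cV_{\psi}$ for $c\in\mathbb{R}$.
\item[(ii)] For $u,v\in\Eone{\psi}$, the numbers $a_{j}:=\int_{X}(u-v)\,\omega_{u}^{j}\wedge\omega_{v}^{n-j}$ are finite, satisfy $a_{0}\geq\dots\geq a_{n}$, and have arithmetic mean $E_{\psi}(u)-E_{\psi}(v)$.
\item[(iii)] $\Eone{\psi}$ is stable under $P_{\omega}(\cdot,\cdot)$, and $d(u,v):=E_{\psi}(u)+E_{\psi}(v)-2E_{\psi}(P_{\omega}(u,v))$ is a distance on it.
\end{itemize}
\end{prop}
The ordering of the $a_{j}$ is the partial comparison principle (Proposition 3.5 in \cite{DDNL18}) on the sets $\{u>v+s\}$, integrated over $s\in\mathbb{R}$. Note that $d(u,v)=E_{\psi}(v)-E_{\psi}(u)$ when $u\leq v$.

\subsection{The space $(X_{\A},d_{\A})$}
From now on $\A\subset\mathcal{M}^{+}$ is totally ordered. Convergence for $d_{\A}$ is called \emph{strong}. We do not need the construction of $d_{\A}$, only the properties below. If $V_{\psi_{\min}}=0$, then $\psi_{\min}$ stands in (iii) for the point $P_{\psi_{\min}}$, which is regarded as normalized.

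\begin{prop}[Lemma 2.6, Theorem B, Proposition 4.5 and \S4.2 in \cite{Tru22}]\label{prop:dA}
\leavevmode
\begin{itemize}
\item[(i)] $\overline{\A}$ is a totally ordered subset of $\mathcal{M}$. If $\psi_{k}\in\mathcal{M}^{+}$ converges monotonically to $\psi$, then $V_{\psi_{k}}\to V_{\psi}$.
\item[(ii)] $d_{\A}$ is a distance on $X_{\A}$, and it restricts to $d$ on each $\Eone{\psi}$.
\item[(iii)] $d_{\A}(u_{1},u_{2})\geq|V_{\psi_{1}}-V_{\psi_{2}}|$ for $u_{i}\in\Eone{\psi_{i}}$, with equality when $u_{i}=\psi_{i}$ for $i=1,2$.
\item[(iv)] If $\psi_{k}\to\psi$ monotonically in $\overline{\A}\cap\mathcal{M}^{+}$ and $\varphi\in\mathcal{H}_{\omega}$, then $P_{\omega}[\psi_{k}](\varphi)\to P_{\omega}[\psi](\varphi)$ strongly.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:mass}
An element of $\overline{\A}$ is determined by its mass. Moreover, every sequence $\psi_{k}\in\overline{\A}\cap\mathcal{M}^{+}$ with $V_{\psi_{k}}\to m$ has a subsequence converging monotonically to an element of $\overline{\A}$ of mass $m$.
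\end{lem}
\begin{proof}
For positive mass, the first claim is Theorem \ref{thm:known}(ii). An element of mass zero lies below all of $\A$ by Theorem \ref{thm:known}(i), so it is $\psi_{\min}$. A sequence in a totally ordered set has a monotone subsequence. This subsequence converges because its terms are normalized, and Proposition \ref{prop:dA}(i) gives the mass of the limit.
\end{proof}

\subsection{The space $Y_{\A}$}
Let $\psi\in\mathcal{M}^{+}$ and let $\mu$ be a positive measure of mass $V_{\psi}$. Its energy is $+\infty$ if $\mu$ charges $\{\psi=-\infty\}$, and otherwise it is
\begin{equation}\label{eq:Estar}
E^{*}_{\psi}(\mu):=\sup_{v\in\Eone{\psi}}\Big(E_{\psi}(v)-\int_{X}(v-\psi)\,d\mu\Big).
\end{equation}
This is denoted $E^{*}_{\psi}(\mu/V_{\psi})$ in \cite{Tru23}. By Proposition \ref{prop:E}(i) and monotone convergence, the expression in brackets is unchanged by adding constants to $v$ and is continuous along decreasing sequences in $\Eone{\psi}$. So the supremum may be taken over normalized potentials, or over test potentials.

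The measures of mass $V_{\psi}$ and finite energy form the convex set $\Mone{\psi}$. A normalized $v$ has $E_{\psi}(v)\leq0$ and $\psi-v\leq|v|$. Therefore, by Hölder's inequality, a measure $f\omega^{n}$ of mass $V_{\psi}$ satisfies
\begin{equation}\label{eq:Lp}
E^{*}_{\psi}(f\omega^{n})\leq C\,\|f\|_{L^{p}}\qquad(p>1),
\end{equation}
with $C$ independent of $\psi$.

If $V_{\psi_{\min}}=0$, one sets $\MA(P_{\psi_{\min}}):=0$ and gives the zero measure energy $0$. The strong topology of $Y_{\A}$ is induced by the map sending a measure to the pair formed by itself and its energy. It is therefore metrizable, and a sequence converges strongly exactly when it converges weakly and its energies converge to the energy of the limit.

\section{Tools}\label{sec:tools}
\subsection{Uniform estimates}
Fix $\psi\in\mathcal{M}^{+}$. For $\mu\in\Mone{\psi}$ and $v\in\Eone{\psi}$ set
$$
J(\mu,v):=E^{*}_{\psi}(\mu)-E_{\psi}(v)+\int_{X}(v-\psi)\,d\mu\ \in[0,+\infty).
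$$
The function $J(\mu,\cdot)$ is continuous along decreasing sequences in $\Eone{\psi}$, its infimum over test potentials is $0$, and $J(\mu,\psi)=E^{*}_{\psi}(\mu)$.

Let $u\in\Eone{\psi}$. By Proposition \ref{prop:E}(ii), the supremum \eqref{eq:Estar} for $\mu=\MA(u)$ is finite and attained at $u$. Hence $\MA(u)\in\Mone{\psi}$, and we recover the functionals of Aubin \cite{Aub84}:
\begin{align*}
J(u,v)&:=J(\MA(u),v)=E_{\psi}(u)-E_{\psi}(v)+\int_{X}(v-u)\MA(u),\\
I(u,v)&:=J(u,v)+J(v,u)=\int_{X}(u-v)\big(\MA(v)-\MA(u)\big).
\end{align*}
If $\bar{a}$ is the mean of the $a_{j}$, then $J(u,v)=\bar{a}-a_{n}$ and $I(u,v)=a_{0}-a_{n}$. Since the $a_{j}$ decrease, we get the classical inequalities
\begin{equation}\label{eq:sym}
I(u,v)\leq(n+1)J(u,v),\qquad\text{that is,}\qquad J(v,u)\leq nJ(u,v).
\end{equation}

\begin{lem}\label{lem:norm}
For $u\in\Enorm{\psi}$,
$$
\tfrac{1}{n}E^{*}_{\psi}(\MA(u))\leq-E_{\psi}(u)=d(u,\psi)\leq nE^{*}_{\psi}(\MA(u))+C_{0}V_{\psi}^{1/2}.
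$$
\end{lem}
\begin{proof}
We have $E^{*}_{\psi}(\MA(u))=J(u,\psi)$ and $-E_{\psi}(u)=J(\psi,u)+\int_{X}(\psi-u)\MA(\psi)$. Since $0\leq\psi-u\leq|u|$ and $\MA(\psi)\leq\omega^{n}$, the last integral lies between $0$ and $\|u\|_{L^{2}}V_{\psi}^{1/2}$. Now apply \eqref{eq:sym}.
\end{proof}

\begin{lem}[Parallelogram inequality]\label{lem:par}
For $u,v\in\Eone{\psi}$ and $\mu\in\Mone{\psi}$,
$$
I(u,v)\leq2(n+1)\big(J(\mu,u)+J(\mu,v)\big)\qquad\text{and}\qquad I(u,v)\leq2n(n+1)\,d(u,v).
$$
\end{lem}
\begin{proof}
Let $m:=(u+v)/2$. Since $u-m=m-v=(u-v)/2$, the definitions give
\begin{gather*}
I(u,v)=2\big(I(u,m)+I(m,v)\big),\\
J(m,u)+J(m,v)=2E_{\psi}(m)-E_{\psi}(u)-E_{\psi}(v)=J(\mu,u)+J(\mu,v)-2J(\mu,m).
\end{gather*}
The first inequality follows from these identities, \eqref{eq:sym} and $J(\mu,m)\geq0$.

For the second, take $\mu=\MA(p)$ with $p:=P_{\omega}(u,v)$. As $p\leq u$, we have $J(p,u)\leq nJ(u,p)\leq n(E_{\psi}(u)-E_{\psi}(p))$, and likewise for $v$. Thus $J(p,u)+J(p,v)\leq n\,d(u,v)$.
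\end{proof}

\begin{lem}[Perturbation inequality]\label{lem:pert}
Let $u\in\Eone{\psi}$ and $\mu\in\Mone{\psi}$. If $h\in PSH(X,\omega)$, $-T\leq h\leq0$ and $0<t\leq1$, then
$$
\int_{X}h\,\big(\MA(u)-\mu\big)\leq\frac{J(\mu,u)}{t}+2^{n}V_{0}Tt.
$$
\end{lem}
\begin{proof}
Put $f:=u+th$ and $p:=P_{\omega}(f)$. Then $u-tT\leq p\leq f\leq u$, so $p\in\Eone{\psi}$. Both $p$ and $f$ are $(1+t)\omega$-psh. By Theorem \ref{thm:known}(iv) and (v), the measure $\MA(p)$ is carried by $\{p=f\}$ and
$$
\MA(p)\leq\mathbf{1}_{\{p=f\}}(\omega_{p}+t\omega)^{n}\leq(\omega_{u}+t\omega_{h})^{n}=\MA(u)+R,
$$
where $R$ is a positive measure of mass at most $((1+t)^{n}-1)V_{0}\leq2^{n}V_{0}t$. Since $h\leq0$, Proposition \ref{prop:E}(ii) yields
$$
E_{\psi}(p)-E_{\psi}(u)\geq\int_{X}(p-u)\MA(p)=t\int_{X}h\,\MA(p)\geq t\int_{X}h\,\MA(u)-2^{n}V_{0}Tt^{2}.
$$
On the other hand, $J(\mu,p)\geq0$ and $p-u\leq th$ give $E_{\psi}(p)-E_{\psi}(u)\leq J(\mu,u)+t\int_{X}h\,d\mu$. Compare the two bounds and divide by $t$.
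\end{proof}

\begin{cor}\label{cor:weak}
If $J(\mu,u_{k})\to0$, then $\MA(u_{k})\to\mu$ weakly. In particular $J(\mu,u)=0$ implies $\MA(u)=\mu$.
\end{cor}
\begin{proof}
Given $f\in C^{\infty}(X)$, apply Lemma \ref{lem:pert} to $h=\pm\varepsilon f-1$ with $\varepsilon>0$ small. The measures have equal masses, so letting $k\to\infty$ and then $t\to0$ gives $\int_{X}f\,(\MA(u_{k})-\mu)\to0$.
\end{proof}

\subsection{Monge-Ampère capacity}
The perturbation inequality also bounds measures by the ordinary capacity, uniformly in $\psi$.

\begin{cor}\label{cor:cap}
There is a constant $C$, depending only on $(X,\omega)$, such that
$$
\mu(G)\leq C\big(1+E^{*}_{\psi}(\mu)\big)\Capa(G)^{1/(2n)}
$$
for all $\psi\in\mathcal{M}^{+}$, all $\mu\in\Mone{\psi}$ and all open sets $G\subset X$.
\end{cor}
\begin{proof}
Since $\mu(G)\leq V_{0}$, we may assume $\Capa(G)<V_{0}$. Let $g$ be the extremal function of a non-empty open set $U\Subset G$, and let $T:=\max(1,\sup_{X}g)$. The function $g/T-1$ competes in the definition of the capacity, so
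$$
V_{0}=\int_{G}\MA(g)\leq T^{n}\Capa(G).
$$
In particular $T>1$. Hence $h:=g-T$ is normalized, with $h\geq-T$ on $X$ and $h=-T$ on $U$. Lemma \ref{lem:pert} with $u=\psi$ and $t=T^{-1/2}$, together with $\MA(\psi)\leq\omega^{n}$, gives
$$
T\mu(U)\leq\int_{X}(-h)\,d\mu\leq C_{0}+\big(E^{*}_{\psi}(\mu)+2^{n}V_{0}\big)T^{1/2}.
$$
Divide by $T$, use $T^{-1}\leq T^{-1/2}\leq(\Capa(G)/V_{0})^{1/(2n)}$, and let $U$ increase to $G$.
\end{proof}

\subsection{Weak limits of potentials}\label{ssec:pot}
In this subsection and in Section \ref{sec:measures}, $\psi_{k}\to\psi$ monotonically in $\overline{\A}\cap\mathcal{M}^{+}$. Constant sequences are allowed. For $\varphi\in\mathcal{H}_{\omega}$ we always write
$$
v_{k}:=P_{\omega}[\psi_{k}](\varphi),\qquad v:=P_{\omega}[\psi](\varphi).
$$
By Proposition \ref{prop:dA}(iv), $v_{k}\to v$ strongly. In particular $\psi_{k}+c\to\psi+c$ strongly for $c\in\mathbb{R}$. Consequently, if $u_{k}\in\Eone{\psi_{k}}$ converges strongly to $u\in\Eone{\psi}$ and $u_{k},u\leq c$, then
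\begin{equation}\label{eq:energy}
E_{\psi_{k}}(u_{k})=cV_{\psi_{k}}-d(u_{k},\psi_{k}+c)\longrightarrow cV_{\psi}-d(u,\psi+c)=E_{\psi}(u).
\end{equation}
For example, $E_{\psi_{k}}(v_{k})\to E_{\psi}(v)$.

\begin{prop}\label{prop:pot}
Let $u_{k}\in\Eone{\psi_{k}}$ converge weakly to $w$, with $E_{\psi_{k}}(u_{k})\to e\in\mathbb{R}$. Then $w\in\Eone{\psi}$, $\delta:=E_{\psi}(w)-e\geq0$, and for every $\varphi\in\mathcal{H}_{\omega}$
$$
d_{\A}(u_{k},w)\to\delta,\qquad J(v_{k},u_{k})\to J(v,w)+\delta.
$$
\end{prop}
\begin{proof}
From $u_{k}\leq\psi_{k}+\sup_{X}u_{k}$ we get $w\preccurlyeq\psi$. Suppose first that $\varphi>w$. For large $k$, Hartogs' Lemma gives $u_{k}\leq\varphi$, hence $u_{k}\leq v_{k}$ and
$$
0\leq d(u_{k},v_{k})=E_{\psi_{k}}(v_{k})-E_{\psi_{k}}(u_{k})\longrightarrow E_{\psi}(v)-e.
$$
Letting $\varphi\searrow w$, so that $v\searrow w$, we find $E_{\psi}(w)\geq e$. Thus $w\in\Eone{\psi}$ and $\delta\geq0$. The triangle inequality gives $|d_{\A}(u_{k},w)-d(u_{k},v_{k})|\leq d_{\A}(v_{k},v)+d(v,w)$, and so
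$$
\limsup_{k\to\infty}|d_{\A}(u_{k},w)-\delta|\leq2\big(E_{\psi}(v)-E_{\psi}(w)\big).
$$
The right-hand side tends to $0$ as $\varphi\searrow w$.

Now let $\varphi$ be arbitrary. By Theorem \ref{thm:known}(iii), the measures $\MA(v_{k})=g_{k}\omega^{n}$ and $\MA(v)=g\omega^{n}$ are dominated by $\MA(\varphi)$, and they are carried by $\{v_{k}=\varphi\}$ and $\{v=\varphi\}$ respectively. If $\psi_{k}\leq\psi$, then $v_{k}=P_{\omega}[\psi_{k}](v)$, so the same theorem gives $g_{k}\leq g$. Symmetrically, $g\leq g_{k}$ if $\psi\leq\psi_{k}$. In both cases $\|g_{k}-g\|_{L^{1}}=|V_{\psi_{k}}-V_{\psi}|\to0$. The densities are uniformly bounded, so $g_{k}\to g$ in $L^{2}$. Since also $u_{k}\to w$ in $L^{2}$,
$$
J(v_{k},u_{k})=E_{\psi_{k}}(v_{k})-E_{\psi_{k}}(u_{k})+\int_{X}(u_{k}-\varphi)g_{k}\,\omega^{n}\longrightarrow E_{\psi}(v)-e+\int_{X}(w-\varphi)g\,\omega^{n}.
$$
The limit equals $J(v,w)+\delta$.
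\end{proof}

\begin{cor}\label{cor:strongweak}
If $u_{k}\in\Eone{\psi_{k}}$ converges strongly to $u\in\Eone{\psi}$ and $|\sup_{X}u_{k}|$ is bounded, then $u_{k}\to u$ weakly. In particular $v_{k}\to v$ monotonically outside a pluripolar set.
\end{cor}
\begin{proof}
By compactness we may assume that $u_{k}\to w$ weakly, and we must show that $w=u$. The energies converge by \eqref{eq:energy}. For every $\varphi\in\mathcal{H}_{\omega}$, Proposition \ref{prop:pot} and Lemma \ref{lem:par} give
$$
\delta\leq\lim_{k\to\infty}J(v_{k},u_{k})\leq2n(n+1)\lim_{k\to\infty}d(v_{k},u_{k})=2n(n+1)\,d(v,u).
$$
Letting $v\searrow u$ we get $\delta=0$. Hence $u_{k}\to w$ strongly, and $w=u$. The last claim follows because the sequence $v_{k}$ is monotone and has bounded suprema by \eqref{eq:test}.
\end{proof}

\section{The action of measures on test potentials}\label{sec:measures}
We keep the notation of \S\ref{ssec:pot} and prove the counterpart of Proposition \ref{prop:pot} for measures.

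\begin{prop}\label{prop:meas}
Let $\mu_{k}\in\Mone{\psi_{k}}$ converge weakly to $\mu$, with $E^{*}_{\psi_{k}}(\mu_{k})\to e^{*}\in\mathbb{R}$. Then $\mu\in\Mone{\psi}$, $\delta^{*}:=e^{*}-E^{*}_{\psi}(\mu)\geq0$, and for every $\varphi\in\mathcal{H}_{\omega}$
$$
J(\mu_{k},v_{k})\to J(\mu,v)+\delta^{*}.
$$
\end{prop}
\begin{proof}
The mass of $\mu$ is $\lim_{k}V_{\psi_{k}}=V_{\psi}$. By Corollary \ref{cor:cap}, there is a constant $C$ with $\mu_{k}(G)\leq C\,\Capa(G)^{1/(2n)}$ for all $k$ and all open sets $G$. Since $\mu(G)\leq\liminf_{k}\mu_{k}(G)$, the same bound holds for $\mu$. In particular none of these measures charges a pluripolar set.

Set $f_{k}:=v_{k}-\psi_{k}$ and $f:=v-\psi$. By \eqref{eq:test} these functions are bounded in absolute value by $M:=\sup_{X}|\varphi|$, outside a pluripolar set. We claim that $\int_{X}f_{k}\,d\mu_{k}\to\int_{X}f\,d\mu$. The argument is standard (compare Lemma 2.5 in \cite{DDNL23}).

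Given $\varepsilon>0$, choose an open set $G$ with $C\,\Capa(G)^{1/(2n)}<\varepsilon$ such that, on $X\setminus G$, the countably many functions $\psi_{k},\psi,v_{k},v$ are finite and continuous, and $\psi_{k}\to\psi$ and $v_{k}\to v$ pointwise. This is possible by Corollary \ref{cor:strongweak}. Both sequences are monotone, so Dini's theorem shows that $f_{k}\to f$ uniformly on $X\setminus G$. Let $\tilde{f}$ be a continuous function on $X$ with $|\tilde{f}|\leq M$ and $\tilde{f}=f$ on $X\setminus G$. Then
$$
\Big|\int_{X}f_{k}\,d\mu_{k}-\int_{X}f\,d\mu\Big|\leq V_{0}\sup_{X\setminus G}|f_{k}-f|+\Big|\int_{X}\tilde{f}\,d(\mu_{k}-\mu)\Big|+4M\varepsilon,
$$
which proves the claim. It follows that
$$
0\leq J(\mu_{k},v_{k})\longrightarrow e^{*}-\Big(E_{\psi}(v)-\int_{X}(v-\psi)\,d\mu\Big).
$$
Taking the supremum of the bracket over all test potentials gives $E^{*}_{\psi}(\mu)\leq e^{*}$. The limit above is then $J(\mu,v)+\delta^{*}$.
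\end{proof}

\section{Degenerate complex Monge-Ampère equations}\label{sec:bij}
The next result is known \cite{DDNL21a,Tru23}. We derive it from the estimates of Section \ref{sec:tools}.

\begin{prop}\label{prop:bij}
For $\psi\in\mathcal{M}^{+}$, the map $\MA:\Enorm{\psi}\to\Mone{\psi}$ is bijective.
\end{prop}
\begin{proof}
\textbf{Step 1: Surjectivity.} Given $\mu\in\Mone{\psi}$, choose $u_{k}\in\Enorm{\psi}$ with $J(\mu,u_{k})\to0$. By Lemma \ref{lem:par},
\begin{equation}\label{eq:max}
\limsup_{k\to\infty}I(u_{k},v)\leq2(n+1)J(\mu,v)\qquad\text{for all }v\in\Eone{\psi}.
\end{equation}
The choice $v=\psi$ shows that $E^{*}_{\psi}(\MA(u_{k}))=J(u_{k},\psi)$ is bounded, so $E_{\psi}(u_{k})$ is bounded by Lemma \ref{lem:norm}. After passing to a subsequence, Proposition \ref{prop:pot} applies with $\psi_{k}=\psi$, and $u_{k}$ converges weakly to some $w\in\Enorm{\psi}$. For a test potential $v$, that proposition, \eqref{eq:sym} and \eqref{eq:max} give
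$$
J(w,v)\leq nJ(v,w)\leq n\lim_{k\to\infty}J(v,u_{k})\leq2n(n+1)J(\mu,v).
$$
The first and last terms are continuous along decreasing sequences, so the inequality between them holds for all $v\in\Eone{\psi}$. Taking $v=u_{k}$ we obtain $J(w,u_{k})\to0$. By Corollary \ref{cor:weak}, $\MA(u_{k})$ converges weakly both to $\mu$ and to $\MA(w)$. Hence $\MA(w)=\mu$.

\textbf{Step 2: Injectivity.} Suppose that $u,w\in\Enorm{\psi}$ have the same measure $\mu$. Let $\nu$ be a smooth volume form of mass $V_{\psi}$. By \eqref{eq:Lp} and convexity, $\nu_{t}:=(1-t)\mu+t\nu$ belongs to $\Mone{\psi}$ for $t\in[0,1]$.

Fix $t\leq1/2$, and use Step 1 to write $\nu_{t}=\MA(z)$. Since $\nu_{2t}=\MA(z)+(\MA(z)-\MA(u))$,
$$
J(\nu_{2t},u)\geq J(\nu_{2t},u)-J(\nu_{2t},z)=E_{\psi}(z)-E_{\psi}(u)+\int_{X}(u-z)\,d\nu_{2t}=J(z,u)+I(z,u).
$$
By \eqref{eq:sym} we have $I(z,u)\geq(1+\frac{1}{n})J(z,u)$. This gives the doubling inequality
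$$
J(\nu_{2t},u)\geq\big(2+\tfrac{1}{n}\big)J(\nu_{t},u).
$$
Therefore $J(\nu_{t},u)=o(t)$ along $t=2^{-j}$, and the same is true for $w$. But
$$
J(\nu_{t},u)-J(\nu_{t},w)=E_{\psi}(w)-E_{\psi}(u)+\int_{X}(u-w)\,d\nu_{t}
$$
is affine in $t$, so it vanishes identically. Taking $t=1$ shows that $\int_{X}(u-w)\,d\nu$ does not depend on the volume form $\nu$. Hence $u-w$ is constant almost everywhere, and $u=w$ by the normalization.
\end{proof}

\section{Strong topologies}\label{sec:strong}
\subsection{Proof of Theorem \ref{thmC}}
We restate the theorem in a slightly more precise form.

\begin{repC}
Suppose that $u_{k}$ satisfies the hypotheses of Proposition \ref{prop:pot} and that $\mu_{k}:=\MA(u_{k})$ satisfies those of Proposition \ref{prop:meas}. Then $d_{\A}(u_{k},w)\to\delta$ and
$$
\delta\leq n\delta^{*},\qquad\delta^{*}+J(\mu,w)\leq n\delta.
$$
In particular, if one defect vanishes then so does the other, and $\mu=\MA(w)$.
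\end{repC}
\begin{proof}
The two propositions show that $w$ and $\mu$ have finite energy, that $d_{\A}(u_{k},w)\to\delta$, and that for every $\varphi\in\mathcal{H}_{\omega}$
$$
J(v_{k},u_{k})\to J(v,w)+\delta,\qquad J(u_{k},v_{k})\to J(\mu,v)+\delta^{*}.
$$
By \eqref{eq:sym}, each of these limits is at most $n$ times the other. Thus
$$
\delta\leq n\big(J(\mu,v)+\delta^{*}\big),\qquad J(\mu,v)+\delta^{*}\leq nJ(v,w)+n\delta\leq n^{2}J(w,v)+n\delta.
$$
In the first inequality take the infimum over test potentials $v$. In the second let $v\searrow w$. The last assertion follows from Corollary \ref{cor:weak}.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
Theorem \ref{thmA} is the case $\A=\{\psi\}$ of the following.

\begin{repB}
The map $\MA:(X_{\A,norm},d_{\A})\to(Y_{\A},strong)$ is a homeomorphism.
\end{repB}
\begin{proof}
The map is bijective by Lemma \ref{lem:mass} and Proposition \ref{prop:bij}. Both spaces are metrizable. So we take $u_{k},u\in X_{\A,norm}$, lying over $\psi_{k},\psi\in\overline{\A}$, and prove that the following are equivalent:
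\begin{itemize}
\item[(a)] $d_{\A}(u_{k},u)\to0$;
\item[(b)] $\MA(u_{k})\to\MA(u)$ weakly and $E^{*}_{\psi_{k}}(\MA(u_{k}))\to E^{*}_{\psi}(\MA(u))$.
\end{itemize}
For either implication it suffices to show that every subsequence has a further subsequence along which the conclusion holds. We may therefore pass to subsequences freely.

Each of (a) and (b) implies $V_{\psi_{k}}\to V_{\psi}$, the former by Proposition \ref{prop:dA}(iii). Along a subsequence with $V_{\psi_{k}}=0$ we have $u_{k}=u=P_{\psi_{\min}}$, and there is nothing to prove. By Lemma \ref{lem:mass} we may thus assume that $V_{\psi_{k}}>0$ and that $\psi_{k}\to\psi$ monotonically.

\textbf{Case 1: $V_{\psi}=0$.} Here $d_{\A}(\psi_{k},u)=V_{\psi_{k}}\to0$, so (a) means $d(u_{k},\psi_{k})\to0$. The measures $\MA(u_{k})$ tend to zero in mass, so (b) means $E^{*}_{\psi_{k}}(\MA(u_{k}))\to0$. These two conditions are equivalent by Lemma \ref{lem:norm}.

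\textbf{Case 2: $V_{\psi}>0$.} Under (a) the sequence $E_{\psi_{k}}(u_{k})$ is bounded by \eqref{eq:energy}, and under (b) the sequence $E^{*}_{\psi_{k}}(\MA(u_{k}))$ is bounded. By Lemma \ref{lem:norm}, both sequences are bounded in either case. After passing to a subsequence, the hypotheses of Theorem \ref{thmC} hold, with weak limits $w$ and $\mu$. By Hartogs' Lemma, $w$ is normalized.

If (a) holds, then $w=u$ by Corollary \ref{cor:strongweak}, and $\delta=\lim_{k}d_{\A}(u_{k},w)=0$. Theorem \ref{thmC} gives $\mu=\MA(u)$ and $\delta^{*}=0$, which is (b).

If (b) holds, then $\mu=\MA(u)$ and $\delta^{*}=0$. Theorem \ref{thmC} gives $d_{\A}(u_{k},w)\to0$ and $\MA(w)=\MA(u)$. Hence $w=u$ by Proposition \ref{prop:bij}, and (a) follows.
\end{proof}

\section{Stability of complex Monge-Ampère equations}\label{sec:stab}
Theorem \ref{thmC} also gives the strong stability obtained in \cite{Tru23} as an application of Theorem \ref{thmB}.

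\begin{cor}
Let $\A=\{\psi_{k}\}_{k\in\mathbb{N}}\subset\mathcal{M}^{+}$ be totally ordered. Let $f_{k}\geq0$ be bounded in $L^{p}$ for some $p>1$, with $\int_{X}f_{k}\omega^{n}=V_{\psi_{k}}$ and $f_{k}\to f\neq0$ in $L^{1}$. Then $\psi_{k}$ converges weakly to some $\psi\in\mathcal{M}^{+}$. Moreover, the solutions $u_{k}\in\Enorm{\psi_{k}}$ of $\MA(u_{k})=f_{k}\omega^{n}$ converge strongly to the solution $u\in\Enorm{\psi}$ of $\MA(u)=f\omega^{n}$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:mass}, $\psi_{k}$ converges to the unique $\psi\in\overline{\A}$ of mass $\int_{X}f\omega^{n}$. By \eqref{eq:Lp}, Proposition \ref{prop:bij} and Lemma \ref{lem:norm}, the solutions exist and are unique, and both their energies are bounded. So every subsequence has a further subsequence to which Theorem \ref{thmC} applies, with $\mu=f\omega^{n}$. Along it, $\psi_{k}-u_{k}\to\psi-w$ in every $L^{q}$ with $q<\infty$, while $f_{k}\to f$ weakly in $L^{p}$. Therefore
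$$
e^{*}=\lim_{k\to\infty}\Big(E_{\psi_{k}}(u_{k})+\int_{X}(\psi_{k}-u_{k})f_{k}\,\omega^{n}\Big)\leq E_{\psi}(w)+\int_{X}(\psi-w)\,d\mu\leq E^{*}_{\psi}(\mu).
$$
Thus $\delta^{*}=0$, so $u_{k}\to w$ strongly and $\MA(w)=\mu$. Hence $w=u$.
\end{proof}

These solutions also converge in capacity. As noted in \cite{Tru23}, this is contained in Theorem 1.4 of \cite{DDNL21b}, and we do not reprove it.

\end{document}
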